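\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qu}[thm]{Question}

\newcommand\eps{\varepsilon}
\newcommand\RR{\mathbb{R}}
\renewcommand\SS{\mathbb{S}}
\newcommand\cE{\mathcal{E}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}

\title[Optimal transitivity of folding maps]
{Optimal transitivity of folding maps on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burchard, Chambers, and Dranovski determined which collections of
folding maps on $\SS^{d-1}$ have dense trajectories. We show that for
$d\ge 3$ every such collection attains the best possible rate: along a
suitable sequence of folds, the first $N$ points of every trajectory
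form a $CN^{-1/(d-1)}$-net. No Diophantine or spectral gap condition is
needed. For a class of collections we also find the sharp constant.
On the circle there is no general rate, and the invariant measure of
the associated random walk can be singular.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A folding map fixes one half of a sphere and reflects the other half
onto it. Burchard, Chambers, and Dranovski~\cite{BCD} proved that the
folds from a given collection can be arranged in a sequence that makes
every trajectory dense, provided that their target hemispheres cover
the sphere and their reflections generate a dense subgroup of $O(d)$.
Both conditions are necessary. The proof uses compactness and gives no
estimate. Here we ask:
{\em How many folds does it take until every trajectory has come
within $\eps$ of every point of $\SS^{d-1}$?}

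Comparing volumes shows that at least $c\eps^{-(d-1)}$ steps are needed.
There are reasons to expect that more are required. Folds cannot be
undone, a fold may leave the current point where it is, and it is not
known whether every dense group of rotations has a spectral gap.
Nevertheless, for $d\ge3$ the volume bound gives the correct order for
every collection that satisfies the two conditions
(Theorem~\ref{Thm:optimal}). For many collections, the trajectories
are asymptotically as economical as an optimal covering of the sphere
by caps (Theorem~\ref{Thm:sharp}).

The circle behaves differently (Theorem~\ref{Thm:circle}). There we
also give a negative answer to the question, raised in~\cite{BCD},
whether the invariant measure for random folding is always equivalent
to the uniform measure.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}
\label{sec:main}

We first fix notation. Distances on $\SS^{d-1}$ are Euclidean,
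$B(x,r)$ is the closed cap of radius $r$ about $x$, and $\sigma$ is the
uniform probability measure. The group $O(d)$ carries the operator norm
and the Haar probability measure $dg$. The letters $c,C$ stand for
positive constants that may depend on the set of directions or the
measure under discussion, and may change from line to line.

For $u\in\SS^{d-1}$, the reflection and the {\bf folding map} with
{\bf crease} $u^\perp$ are
$$
R_ux=x-2(x\cdot u)\,u\,,\qquad F_ux=x+2(x\cdot u)_-\,u\,,
$$
where $t_\pm=\max\{\pm t,0\}$. A fold does not increase distances,
and it strictly decreases the distance between two points on opposite
open sides of its crease. A {\bf word} $w=u_1\cdots u_k$ in a set
$G\subset\SS^{d-1}$ has length $|w|=k$ and is read from left to right:
$$
F_w=F_{u_k}\cdots F_{u_1}\,,\qquad R_w=R_{u_k}\cdots R_{u_1}\,.
$$
Its prefix of length $j$ is denoted by $w|j$. The {\bf trajectory} of
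$x$ under a finite or infinite sequence of directions is given by
$x_n=F_{u_n}\cdots F_{u_1}x$. The hypotheses of~\cite{BCD} are:
\begin{itemize}
\item[(C1)] for every $x\in\SS^{d-1}$ there is $u\in G$ with $x\cdot u>0$;
\item[(C2)] the group generated by the $R_u$ with $u\in G$ is dense in $O(d)$.
\end{itemize}
Under these conditions, some sequence in $G$ makes all trajectories
dense~\cite[Theorem~1]{BCD}.

A finite set $Z$ is an {\bf $\eps$-net} of a set $E$ if each point of
$E$ is within $\eps$ of $Z$. Let $M(\eps)$ be the least size of an
$\eps$-net of $\SS^{d-1}$ consisting of points of the sphere; it has
order $\eps^{-(d-1)}$. Let $N_G(\eps)$ be the least length $N$ of a
word in $G$ for which $\{x_1,\dots,x_N\}$ is an $\eps$-net of the
sphere for every starting point $x$. Trivially, $N_G(\eps)\ge M(\eps)$.

\begin{Thm}[Optimal transitivity]\label{Thm:optimal}
Let $d\ge3$, and let $G\subset\SS^{d-1}$ satisfy {\rm (C1)} and
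{\rm (C2)}. Then
$$
M(\eps)\le N_G(\eps)\le C\,M(\eps)\qquad (0<\eps\le \tfrac12)\,.
$$
There is a sequence $(u_n)_{n\ge1}$ in $G$ such that, for every
starting point and every $N\ge1$, the points $x_1,\dots,x_N$ form a
$CN^{-1/(d-1)}$-net of $\SS^{d-1}$.
\end{Thm}

Since (C1) and (C2) are necessary for the existence of a dense
trajectory, a single dense trajectory already implies the optimal
rate. It is natural to ask whether the ratio $N_G/M$ even tends to one.
This depends on $G$.

\begin{Thm}[Sharp constant]\label{Thm:sharp}
Let $d\ge3$.
\begin{enumerate}
\item[(a)] Assume that $G$ satisfies {\rm (C1)} and {\rm (C2)}, and
contains four directions $\pm u,\pm v$, where the angle between $u$ and
$v$ is an irrational multiple of $\pi$. Then
$$
\lim_{\eps\to0}\frac{N_G(\eps)}{M(\eps)}=1\,.
$$
\item[(b)] There is a set $G$ of $d+1$ directions satisfying
{\rm (C1)} and {\rm (C2)} for which
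$\liminf_{\eps\to0}N_G(\eps)/M(\eps)>1$.
\end{enumerate}
\end{Thm}

The main tool is the fact that few folds suffice to move the entire
sphere close to a prescribed point. We say that a finite set $G$ has a
{\bf spectral gap} if
$$
\int |f(g)|^2\,dg\le C\sum_{u\in G}\int|f(R_ug)-f(g)|^2\,dg
$$
for all $f\in L^2(O(d))$ of mean zero. Benoist and
de~Saxc\'e~\cite[Theorem~1.2]{BdS} proved that algebraic generators of
a dense subgroup of a compact connected simple Lie group have a
spectral gap. Applied to the products $R_uR_v$, this shows that a
finite set $G$ with algebraic coordinates satisfying (C2) has a
spectral gap if $d=3$ or $d\ge5$.

\begin{Thm}[Contraction]\label{Thm:contract}
Let $d\ge3$, and let $G$ satisfy {\rm (C1)} and {\rm (C2)}. For every
$y\in\SS^{d-1}$ and $0<\eps\le\frac12$ there is a word $w$ in $G$ with
$$
F_w(\SS^{d-1})\subset B(y,\eps)\,,\qquad |w|\le C\log^6(1/\eps)\,.
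$$
If $G$ is finite and has a spectral gap, the exponent $6$ can be
replaced by $2$.
\end{Thm}

We have not tried to optimize these exponents, and a spectral gap is
not used in Theorems~\ref{Thm:optimal} and~\ref{Thm:sharp}.

Next, let $(U_n)$ be independent directions with a common distribution
$\mu$ whose support satisfies (C1) and (C2). The {\bf random walk}
$X_n=F_{U_n}\cdots F_{U_1}x$ has a unique {\bf invariant measure}
$\rho$, see~\cite[Theorem~2]{BCD}. Question~7.4 of~\cite{BCD} asks for
the rate of convergence to $\rho$. We obtain the following upper bound,
which we do not expect to be sharp.

\begin{Cor}\label{cor:random}
Let $d\ge3$, and let $D_n$ be the diameter of
$F_{U_n}\cdots F_{U_1}(\SS^{d-1})$. For every $x$ and every
$1$-Lipschitz function $\phi$,
$$
\Bigl|E\,\phi(X_n)-\int\phi\,d\rho\Bigr|\le E\,D_n
\le C\exp\bigl(-c(\log n)^{1/7}\bigr)\,.
$$
If the support of $\mu$ is finite and has a spectral gap, then
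$E\,D_n\le Cn^{-c}$.
\end{Cor}

Our last result shows that the restriction to $d\ge3$ in
Theorem~\ref{Thm:optimal} is necessary.

\begin{Thm}[The circle]\label{Thm:circle}
Consider sets $G=\{\pm u,\pm v\}\subset\SS^1$, where the angle between
$u$ and $v$ is an irrational multiple of $\pi$. They satisfy
{\rm (C1)} and {\rm (C2)}.
\begin{enumerate}
\item[(a)] For every positive sequence $\psi(N)\to0$, the angle can be
chosen so that, for infinitely many $N$, no trajectory
$x_1,\dots,x_N$ is a $\psi(N)$-net of $\SS^1$.
\item[(b)] For every such angle and every probability measure $\mu$
with support $G$, the invariant measure $\rho$ is singular with respect
to $\sigma$, unless $\mu(u)=\mu(-u)$ and $\mu(v)=\mu(-v)$.
\end{enumerate}
\end{Thm}

In the excluded case $\rho=\sigma$, by~\cite[Proposition~7.1]{BCD}.
Part (b) answers Question~7.3 of~\cite{BCD} in the negative; an
affirmative answer had been expected there.

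The proofs are arranged as follows. In Section~\ref{sec:clear} we
approximate elements of $O(d)$ by short products of reflections along
which a given point keeps a fixed distance from the creases. In
Section~\ref{sec:steer} we use (C1) to pass from reflections to folds,
and prove Theorem~\ref{Thm:contract} and Corollary~\ref{cor:random}.
Moving from one point of a net to the next in this way would lose a
power of $\log(1/\eps)$. In Section~\ref{sec:towers} we remove the loss
by building long stretches of trajectory that are reused at finer and
finer scales. This proves Theorems~\ref{Thm:optimal}
and~\ref{Thm:sharp}. The circle is treated in Section~\ref{sec:circle}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Motivation and related work}
\label{sec:related}

Folding maps describe how sets move under two-point symmetrization.
The questions in~\cite{BCD} grew out of the work of Burchard and
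Fortier~\cite{BF} on random sequences of symmetrizations. We know of no
earlier quantitative form of the transitivity theorem. Contraction
under random piecewise isometries of a different kind, double rotations
of the circle, was studied by Gorodetski and Kleptsyn~\cite{GK}.

For groups, much more is known. The Solovay--Kitaev theorem
approximates any element of a compact semisimple group within $\eps$ by
a word of polylogarithmic length in given dense generators. We use the
commutator recursion in the form given by Dawson and Nielsen~\cite{DN}.
Better exponents are due to Kuperberg~\cite{Ku}, and a version without
inverses to Bouland and Giurgica-Tiron~\cite{BGT}.
Dolgopyat~\cite{Dol} and Varj\'u~\cite{V} bounded the spectral gap at a
given scale. A uniform gap is known for algebraic generators, by work
of Bourgain and Gamburd~\cite{BG} and Benoist and
de~Saxc\'e~\cite{BdS}. These results do not apply directly to folds,
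because whether a reflection is available depends on the position of
the point. An exception is the random walk for an even measure $\mu$,
which is a lazy random walk by reflections. For that walk, \cite{V}
gives faster convergence in distribution than
Corollary~\ref{cor:random}.

Spectral estimates alone do not yield coverings of optimal size. Even
for the arithmetic generators of Parzanchevski and Sarnak~\cite{PS},
they give essentially optimal coverings of almost the whole space, but
lose a power for complete coverings. Our trajectories are instead built
by cutting and stacking Rokhlin towers, a standard device in ergodic
theory. We borrow two further ideas. Poincar\'e inequalities follow
from bounds on path lengths, as in Diaconis and
Saloff-Coste~\cite{DSC}. The use of a positive linear relation among
the directions in Lemma~\ref{lem:balance} is a quantitative version
of~\cite[Lemma~5.1]{BCD}.

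On the circle, the walk in Theorem~\ref{Thm:circle} is a relative of
the quasiperiodic walks of Sinai~\cite{S} and Conze and
Guivarc'h~\cite{CG}. The reduction of absolute continuity to a
cohomological equation comes from their work.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Words that avoid the creases}
\label{sec:clear}

In Sections~\ref{sec:clear}--\ref{sec:towers} we assume that $d\ge3$
and that $G$ satisfies (C1) and (C2). Some finite subset of $G$ also
satisfies both conditions~\cite[Proposition~4.4]{BCD}, so we may take
$G$ to be finite. For Theorem~\ref{Thm:sharp}(a) we include
$\pm u,\pm v$ in this subset.

Let $w=u_1\cdots u_k$ and $\gamma>0$. We say that $w$ is
{\bf $\gamma$-clear} at $x$ if
$$
|(R_{w|(j-1)}x)\cdot u_j|\ge\gamma\qquad(1\le j\le k)\,,
$$
and {\bf $\gamma$-admissible} at $x$ if all these inner products are at
most $-\gamma$. In the second case, $F_{w|j}=R_{w|j}$ on $B(x,\gamma)$
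for all $j$. If $x$ is moved by a distance $t<\gamma$, either property
persists with $\gamma-t$ in place of $\gamma$. If $w$ is $\gamma$-clear
at $x$, then the reversed word $\bar w$ is $\gamma$-clear at $R_wx$.

We start with the classical commutator step. This is where the
assumption $d\ge3$ is essential.

\begin{lem}\label{lem:comm}
There is $K\ge1$ with the following property. Let $\eps$ be small, and
let $g,h\in O(d)$ satisfy $\|g-h\|\le\eps$. Then there are $a_0,b_0$
within $K\sqrt\eps$ of the identity such that
$$
\|gaba^{-1}b^{-1}-h\|\le K\eps^{3/2}
$$
for all $a,b\in O(d)$ with $\|a-a_0\|\le\eps$ and $\|b-b_0\|\le\eps$.
\end{lem}

\begin{proof}
Write $g^{-1}h=e^X$ with $X\in\mathfrak{so}(d)$ and $\|X\|\le2\eps$.
In a suitable orthonormal basis, $X$ is a linear combination of the
elements $e_{2i-1}\wedge e_{2i}$. Since $d\ge3$, it is orthogonal to
the Cartan subalgebra $\mathfrak t$ spanned by the
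$e_{2i}\wedge e_{2i+1}$, where $1\le i\le d/2$ and $e_{d+1}=e_1$. The
bracket with a fixed regular element of $\mathfrak t$ is invertible on
$\mathfrak t^\perp$. After rescaling, we obtain $X=[Y,Z]$ with
$\|Y\|,\|Z\|\le C\sqrt\eps$. Put $a_0=e^Y$ and $b_0=e^Z$. Then
$a=I+Y+O(\eps)$ and $b=I+Z+O(\eps)$, and hence
$$
aba^{-1}b^{-1}-I=(ab-ba)a^{-1}b^{-1}=X+O(\eps^{3/2})\,.\qedhere
$$
\end{proof}

For small $\eps_0$, set $\eps_{k+1}=K\eps_k^{3/2}$, so that
$K^2\eps_k=(K^2\eps_0)^{(3/2)^k}$. Each application of the lemma
improves the precision from $\eps_k$ to $\eps_{k+1}$ and multiplies the
length of the words by at most five. Since $5<(3/2)^4$, starting from a
finite $\eps_0$-net gives the Solovay--Kitaev theorem: for every
$h\in O(d)$ and $0<\eps\le\frac12$, there is a word $w$ with
\begin{equation}\label{eq:SK}
\|R_w-h\|\le\eps\,,\qquad |w|\le C\log^4(1/\eps)\,.
\end{equation}

We now run the recursion a second time and keep track of the creases.
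A {\bf mirror} is one of the countably many hyperplanes
$R_w(u^\perp)$ with $u\in G$.

\begin{lem}\label{lem:local}
There are $r>0$ and a point $x_*\in\SS^{d-1}$ lying on no mirror such
that, whenever $\|h-I\|\le r$, the word in Eq.~\eqref{eq:SK} can be
chosen $6r$-clear at $x_*$ (after increasing $C$).
\end{lem}

\begin{proof}
Let $r=2^{-J}$ with $J$ large. By Eq.~\eqref{eq:SK}, for each
$J\le j<3J$ there is a set $W_j$ of at most $C$ words, of length at
most $CJ^4$, such that each $h$ with $\|h-I\|\le2^{-j}$ is within
$2^{-j-1}$ of $R_w$ for some $w\in W_j$. Here $C$ does not depend on
$J$. Together these words have at most $CJ^5$ letters. The set of
points where one of them fails to be $10r$-clear therefore has measure
at most $CJ^5r$. Fix $J$ so large that this is less than one, and
choose $x_*$ outside this set and outside all mirrors.

Given $h_J=h$ with $\|h-I\|\le r$, choose $w_j\in W_j$ successively so
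that $h_{j+1}=h_jR_{w_j}^{-1}$ is within $2^{-j-1}$ of $I$. The word
$w_J\cdots w_{3J-1}$ approximates $h$ within $r^3$. Since
$\sum_j\|R_{w_j}-I\|\le3r$, it is $7r$-clear at $x_*$.

Start the recursion from $\eps_0=r^3$. Suppose that every $h$ with
$\|h-I\|\le r$ is approximated within $\eps_k$ by a word of length at
most $\ell_k$ that is $\gamma_k$-clear at $x_*$. Let $w$ be such a word
for $h$, and apply Lemma~\ref{lem:comm} with $g=R_w$. As
$K\sqrt{\eps_k}\le r$, there are such words $a,b$ for $a_0,b_0$ as
well. The word $\bar b\,\bar a\,b\,a\,w$ approximates $h$ within
$\eps_{k+1}$ and has length at most $5\ell_k$. The maps $R_a$ and $R_b$
move points by at most $2K\sqrt{\eps_k}$. Hence the new word is
$\gamma_{k+1}$-clear at $x_*$ with
$\gamma_{k+1}=\gamma_k-10K\sqrt{\eps_k}$. If $J$ was chosen large
enough, the total loss is
$10K\sum_k\sqrt{\eps_k}\le Cr^{3/2}\le r$.
\end{proof}

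\begin{prop}\label{prop:clear}
There is $\gamma>0$ such that, for all $x\in\SS^{d-1}$, $h\in O(d)$,
and $0<\eps\le\frac12$, the word in Eq.~\eqref{eq:SK} can be chosen
$\gamma$-clear at $x$ (after increasing $C$).
\end{prop}

\begin{proof}
Take $r$ and $x_*$ from Lemma~\ref{lem:local}. Choose a finite set of
words $W$ for which the $R_w$ form an $r$-net of $O(d)$. Since $x_*$
lies on no mirror, all words in $W$ are $2s$-clear at $x_*$ for some
$s\in(0,r)$.

By~\cite[Theorem~1]{BCD}, every point $x$ has a trajectory that comes
closer than $s$ to $x_*$. Deleting the folds that do not move the point
leaves a word $a$ with $|R_ax-x_*|<s$ that is clear at $x$ with some
positive margin. These are open conditions on $x$. By compactness,
finitely many words and a single margin $\gamma'>0$ suffice for all $x$.

We may assume $\eps\le\gamma'/2$. Let $a$ and $b$ be such words for $x$
and $hx$, and put $h'=R_bhR_a^{-1}$. Choose $w\in W$ with
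$\|R_w-h'\|\le r$. Let $w'$ be a word from Lemma~\ref{lem:local} that
approximates $h'R_w^{-1}$ within $\eps$. Then $a\,w\,w'\,\bar b$
approximates $h$ within $\eps$. Follow the point $x$ along this word.
The factor $w$ starts within $s$ of $x_*$. The factor $w'$ starts
within $r$ of $h'R_ax=R_bhx$, and so within $2r$ of $x_*$. The factor
$\bar b$ starts within $\eps$ of $R_bhx$. The claim follows with
$\gamma=\min\{s,\gamma'/2\}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Steering and contraction}
\label{sec:steer}

The next task is to replace clear words by admissible ones. Set $A=4$
in general, and $A=0$ if $G$ has a spectral gap. Let $e$ be the last
standard basis vector. For a Lipschitz function $f$ on $O(d)$, define
$$
\cE(f)=\sum_{u\in G}\int (ge\cdot u)_-\,|f(R_ug)-f(g)|\,dg\,.
$$

\begin{lem}\label{lem:poincare}
For $0<\delta\le\frac12$,
$$
\iint|f(g)-f(h)|\,dg\,dh\le C\log^A(1/\delta)\,\cE(f)+\delta\Lip(f)\,.
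$$
\end{lem}

\begin{proof}
The substitution $g\mapsto R_ug$ preserves Haar measure and reverses
the sign of $ge\cdot u$. Thus, for $\tau>0$,
\begin{equation}\label{eq:far}
\sum_{u\in G}\int_{|ge\cdot u|\ge\tau}|f(R_ug)-f(g)|\,dg
\le\frac2\tau\,\cE(f)\,.
\end{equation}
With $\gamma$ from Proposition~\ref{prop:clear}, partition the sphere
into finitely many Borel sets $P_i\subset B(y_i,\gamma/2)$. If $w$ is
$\gamma$-clear at $y_i$, we telescope along $w$ and use
Eq.~\eqref{eq:far} to obtain
\begin{equation}\label{eq:path}
\int_{ge\in P_i}|f(R_wg)-f(g)|\,dg\le\frac{4|w|}{\gamma}\,\cE(f)\,.
\end{equation}
Given $h$, choose for each $i$ a word from
Proposition~\ref{prop:clear} that approximates $h$ within $\delta$.
Summing over $i$ gives
$$
\int|f(hg)-f(g)|\,dg\le C\log^4(1/\delta)\,\cE(f)+\delta\Lip(f)\,.
$$
Integration over $h$ proves the claim for $A=4$.

Now suppose that $G$ has a spectral gap. We may assume $\int f=0$.
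Apply the gap inequality to the centered indicator functions of the
level sets of $f$, and integrate over the levels. With
Eq.~\eqref{eq:far}, this yields
\begin{align*}
\|f\|_1\le\iint|f(g)-f(h)|\,dg\,dh
&\le C\sum_{u\in G}\int|f(R_ug)-f(g)|\,dg\\
&\le\frac C\tau\,\cE(f)+C\sum_{u\in G}\int_{|ge\cdot u|<\tau}|f|\,dg\,,
\end{align*}
where $C$ does not depend on $\tau$. Fix a large integer $k$. For each
$i$ and $u$, Proposition~\ref{prop:clear} provides words
$w_1,\dots,w_k$, all $\gamma$-clear at $y_i$, such that any $d$ of the
vectors $R_{w_j}u$ are linearly independent. If $\tau$ is small, no
point of the sphere lies in $d$ of the bands
$\{|x\cdot R_{w_j}u|<\tau\}$. Averaging Eq.~\eqref{eq:path} over $j$
gives
$$
\int_{ge\in P_i,\ |ge\cdot u|<\tau}|f|\,dg
\le\frac dk\,\|f\|_1+C_k\,\cE(f)\,.
$$
For large $k$, the terms containing $\|f\|_1$ can be absorbed on the
left. The claim follows with $A=0$.
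\end{proof}

By (C1), the total increase of a function along folds is balanced by
its total decrease.

\begin{lem}\label{lem:balance}
We have
$$
\cE(f)\le C\sum_{u\in G}\int(ge\cdot u)_-\,
\bigl(f(g)-f(R_ug)\bigr)_+\,dg\,.
$$
\end{lem}

\begin{proof}
The origin is interior to the convex hull of
$G$, see~\cite[Proposition~4.1]{BCD}. Hence $\sum_u\alpha_uu=0$ with
all $\alpha_u>0$. Substituting $g\mapsto R_ug$, we find
$$
\sum_u\alpha_u\int(ge\cdot u)_-\bigl(f(R_ug)-f(g)\bigr)\,dg
=\sum_u\alpha_u\int(ge\cdot u)f(g)\,dg=0\,.
$$
So the positive and negative parts of the integrands on the left
contribute equally.
\end{proof}

\begin{prop}[Steering]\label{prop:steer}
For all $x\in\SS^{d-1}$, $h\in O(d)$, and $0<\eps\le\frac12$, there is
a word $w$ in $G$ that is $c\log^{-A}(1/\eps)$-admissible at $x$ and
satisfies
$$
\|R_w-h\|\le\eps\,,\qquad |w|\le C\log^{A+1}(1/\eps)\,.
$$
\end{prop}

\begin{proof}
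We may assume that $\eps$ is small. Put $L=\log^A(1/\eps)$ and
$\beta=c_0/L$, where $c_0$ is a small constant. Fix $g_0$ with
$g_0e=x$. Let $E_k$ be the set of all $R_wg_0$, where $|w|\le k$ and
$w$ is $\beta$-admissible at $x$. Define
$$
f_k(g)=\bigl(1-\eps^{-1}\operatorname{dist}(g,E_k)\bigr)_+\,,\qquad
\lambda_k=\int f_k\,dg\,.
$$
The $f_k$ increase with $k$, and $c\eps^D\le\lambda_k\le1$, where
$D=\dim O(d)$.

Suppose that $f_k(g)>0$ and $ge\cdot u\le-\beta-\eps$. A point
$g'\in E_k$ nearest to $g$ has $g'e\cdot u\le-\beta$, so that
$R_ug'\in E_{k+1}$. Thus $f_{k+1}(R_ug)\ge f_k(g)$. On the rest of the
set $\{f_k>0\}$, we have $(ge\cdot u)_-\le\beta+\eps$.
Lemma~\ref{lem:balance} therefore gives
$$
\cE(f_k)\le C(\lambda_{k+1}-\lambda_k)+C(\beta+\eps)\lambda_k\,.
$$
As long as $\{f_k>0\}$ has measure at most $\frac12$, the double
integral in Lemma~\ref{lem:poincare} is at least $\lambda_k$. Taking
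$\delta=\eps^{D+2}$ there, we obtain
$$
\lambda_k\le CL(\lambda_{k+1}-\lambda_k)+CL(\beta+\eps)\lambda_k
+\eps^{D+1}\,.
$$
For small $c_0$ and $\eps$, it follows that
$\lambda_{k+1}\ge(1+c/L)\lambda_k$. Consequently, the
$\eps$-neighborhood of $E_k$ has measure greater than $\frac12$ for
some $k\le CL\log(1/\eps)$.

The same argument applies to $-G$, with $hx$ and $hg_0$ in place of $x$
and $g_0$. The two neighborhoods must meet. Hence there are words $a$
in $G$ and $b$ in $-G$, of length at most $CL\log(1/\eps)$ and
$\beta$-admissible at $x$ and $hx$ respectively, with
$\|R_a-R_bh\|\le2\eps$. Reverse $b$ and change the sign of each letter.
This produces a word $b^*$ in $G$ that is $\beta$-admissible at $R_bhx$
and has $R_{b^*}=R_b^{-1}$. The word $ab^*$ is
$(\beta-2\eps)$-admissible at $x$ and approximates $h$ within $2\eps$.
Finally, replace $\eps$ by $\eps/2$.
\end{proof}

In the next two lemmas we steer a set onto a crease in order to fold it.

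\begin{lem}\label{lem:first}
There are words $w$ for which $F_w(\SS^{d-1})$ has arbitrarily small
diameter.
\end{lem}

\begin{proof}
Let $x\ne y$, and fix $u\in G$. By Proposition~\ref{prop:steer}, there
is a word $w$, admissible at $x$, with $R_wx\cdot u<0<R_wy\cdot u$. If
no fold in $w$ strictly decreases the distance between the two points,
then each of them acts on both points by reflection, and a final fold
$F_u$ decreases the distance. So every pair of distinct points can be
brought strictly closer together.

The closure of the set of all pairs $(F_wx,F_wy)$ is compact and is
mapped into itself by each fold. A pair of minimal distance in it must
therefore lie on the diagonal. Thus any two points can be brought
arbitrarily close together. Since folds do not increase distances, the
same holds by induction for any finite set. Apply this to a fine net
of the sphere.
\end{proof}

\begin{lem}\label{lem:shrink}
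There are $\lambda<1$ and $r_0>0$ such that every cap of radius
$r\le r_0$ is mapped into a cap of radius $\lambda r$ by a word of
length at most $C\log^{A+1}(1/r)$.
\end{lem}

\begin{proof}
Write $m=d-1$. Complete the center $x$ of the cap to an orthonormal
basis $x,v_1,\dots,v_m$. Fix $u\in G$, put $g_0=I$, and choose
$g_i\in O(d)$ with $g_iv_i=u$. By Proposition~\ref{prop:steer}, for
small $r$ there are words $w_i$, $r$-admissible at $g_{i-1}x$, that
approximate $g_ig_{i-1}^{-1}$ within $r^2$. Each $F_{v_i}$ maps
$B(x,r)$ into itself, and $F_ug_i=g_iF_{v_i}$. By induction on $i$, the
word $w=w_1u\,w_2u\cdots w_mu$ satisfies
$$
|F_wy-g_mF_{v_m}\cdots F_{v_1}y|\le mr^2\qquad(y\in B(x,r))\,.
$$
The point $F_{v_m}\cdots F_{v_1}y$ has the form $x+\xi+O(r^2)$, where
$\xi$ is a nonnegative combination of the $v_i$ with $|\xi|\le r$.
Since $m\ge2$,
$$
\Bigl|\xi-\frac rm\sum_iv_i\Bigr|^2
\le|\xi|^2-\frac{2r|\xi|}m+\frac{r^2}m\le\Bigl(1-\frac1m\Bigr)r^2\,.
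$$
So the image lies in a cap of radius $r\sqrt{1-1/m}+O(r^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:contract}]
By Lemma~\ref{lem:first}, a fixed word maps the sphere into a cap of
radius $r_0$. At most $C\log(1/\eps)$ applications of
Lemma~\ref{lem:shrink} reduce the radius to $\eps/2$. By
Proposition~\ref{prop:steer}, one more word moves the center to within
$\eps/2$ of $y$. The total length is at most $C\log^{A+2}(1/\eps)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
The first inequality follows by applying the same folds to $x$ and to
an independent point with distribution $\rho$.

The set of $u$ with $\mu(B(u,2^{-j}))<2^{-jd}$ has $\mu$-measure at
most $C2^{-j}$, since the sphere is covered by $C2^{j(d-1)}$ sets of
diameter $2^{-j}$. By the Borel--Cantelli lemma, $\mu$-almost every $u$
satisfies $\inf_{0<t<1}t^{-d}\mu(B(u,t))>0$. These directions are dense
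in the support, so they satisfy (C1) and (C2). Let $G$ be a finite set
of them with the same properties.

Take a word $w$ in $G$ from Theorem~\ref{Thm:contract}, of length
$\ell\le C\log^6(1/\eps)$. Since $|F_ux-F_{u'}x|\le4|u-u'|$, moving
each letter by at most $\eps/\ell$ changes $F_w$ by at most $4\eps$.
A block of $\ell$ random directions is such a perturbation of $w$ with
probability at least $p=\exp(-C\log^7(1/\eps))$. Once this has
happened, the diameter stays below $10\eps$. Hence
$$
E\,D_n\le10\eps+2(1-p)^{\lfloor n/\ell\rfloor}\,.
$$
For large $n$, choose $\eps$ so that $p=n^{-1/2}$.

If the support is finite and has a spectral gap, we reach radius $\eps$
by using Lemma~\ref{lem:first} once and Lemma~\ref{lem:shrink} at most
$C\log(1/\eps)$ times. At each stage, given the past, the next block of
$C\log(1/\eps)$ directions begins with a suitable word with probability
at least $\eps^C$. The expected time to reach radius $\eps$ is thus at
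most $\eps^{-C}$. By Markov's inequality,
$E\,D_n\le2\eps+2\eps^{-C}/n$, and we optimize over $\eps$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Towers and dense trajectories}
\label{sec:towers}

We now prove Theorems~\ref{Thm:optimal} and~\ref{Thm:sharp}. Write
$m=d-1\ge2$, and let $\omega$ be the area of $\SS^{d-1}$. For small
$r$, put
$$
\Phi(\xi)=\bigl(\xi,\sqrt{1-|\xi|^2}\,\bigr)\,,\qquad
Q_r=\Phi\bigl([-r,r]^m\bigr)\,.
$$
An {\bf $r$-cube} is a set $gQ_r$ with $g\in O(d)$. Its center is $ge$,
and it is contained in $B(ge,dr)$. On $[-r,r]^m$, the map $\Phi$ is
$(1+Cr)$-Lipschitz, and its inverse is the restriction of an orthogonal
projection.

The least number of balls of radius $t$ needed to cover the unit cube
in $\RR^m$ is $(\vartheta+o(1))t^{-m}$ as $t\to0$, for a constant
$\vartheta=\vartheta(m)>0$, see~\cite{KT}. The centers can be taken in
the cube. It follows that, as $\eps/r\to0$, every $\eps$-net of an
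$r$-cube has at least $(\vartheta-o(1))(2r/\eps)^m$ points, and that
the cube contains an $\eps$-net of itself with at most
\begin{equation}\label{eq:cube-net}
(1+Cr)(\vartheta+o(1))(2r/\eps)^m
\end{equation}
points. By Vitali's covering theorem, all but an arbitrarily small part
of the sphere can be filled with finitely many disjoint small cubes.
For small $\eps$, no cap of radius $\eps$ meets two of them. Therefore
\begin{equation}\label{eq:M}
M(\eps)\ge(\vartheta-o(1))\,\omega\,\eps^{-m}\,.
\end{equation}

\begin{lem}[Cutting]\label{lem:cut}
Let $r$ be small and $0<s\le r^2$. Every $r$-cube is a union of at most
$(1+Cr)(r/s)^m$ pieces with disjoint interiors. Each piece has area at
least $(1-Cr)(2s)^m$, and is contained in an $s$-cube whose center
belongs to the piece.
\end{lem}

\begin{proof}
Divide $[-r,r]^m$ into $k^m$ congruent cubes, and take their images
under $\Phi$ as the pieces. Each piece has area at least $(2r/k)^m$.
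For the center $\xi$ of a small cube, choose $g_\xi\in O(d)$ with
$g_\xi e=\Phi(\xi)$ and $\|g_\xi-I\|\le Cr$. The first $m$ coordinates
of $g_\xi^{-1}\Phi(\xi+\zeta)$ equal $\zeta+O(r|\zeta|)$. The piece is
thus contained in $g_\xi Q_{(1+C'r)r/k}$ for a constant $C'$. Take
$k=\lceil(1+C'r)r/s\rceil$.
\end{proof}

An {\bf $r$-tower} is a pair $(g,w)$, where $w$ is $2dr$-admissible at
$ge$. Its {\bf levels} are the cubes $R_{w|j}gQ_r$ for
$0\le j\le|w|$, and its height is $|w|+1$. The folds $F_{w|j}$ map the
base $gQ_r$ isometrically onto the levels. Let $H(r)$ be the least
height of a single $r$-tower whose levels cover the sphere, and let
$$
\theta(r)=(2r)^mH(r)/\omega
$$
be the corresponding density. By comparing areas, $H(r)\ge cr^{-m}$.

\begin{lem}[Stacking]\label{lem:stack}
Let $s$ be small. Suppose that the levels of finitely many $s$-towers
$(g_i,w_i)$ cover the sphere, and that each $w_i$ is $3ds$-admissible
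at $g_ie$. Then
$$
H(s+s^2)\le\sum_i\bigl(|w_i|+C\log^5(1/s)\bigr)\,.
$$
\end{lem}

\begin{proof}
Start from $g_1'=g_1$. Given $g_i'$, run the word $w_i$, and then use
Proposition~\ref{prop:steer} to pass from $R_{w_i}g_i'$ to an element
$g_{i+1}'$ with $\|g_{i+1}'-g_{i+1}\|\le s^2$. The connecting word has
length at most $C\log^5(1/s)$ and is $3ds$-admissible. The word $w_i$
is $(3ds-s^2)$-admissible at $g_i'e$. For small $s$, the concatenation
therefore defines an $(s+s^2)$-tower. Its levels cover the sphere,
because $g_iQ_s\subset g_i'Q_{s+s^2}$.
\end{proof}

Taking all $w_i$ empty shows that $H(r)<\infty$ for small $r$. The
point of the construction is that one tower, at one fixed scale,
controls all smaller scales with almost no loss.

\begin{prop}\label{prop:tower}
For every sufficiently small $r$,
$$
\limsup_{\eps\to0}\frac{N_G(\eps)}{M(\eps)}\le(1+Cr)\,\theta(r)\,.
$$
\end{prop}

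\begin{proof}
Let $(g,w)$ be a covering $r$-tower of height $H(r)$. Define $s$ by
$s+s^2=r^2$, and cover the base with $s$-cubes as in
Lemma~\ref{lem:cut}. At their centers, $w$ is $dr$-admissible, and
$dr\ge3ds$. The resulting $s$-towers cover the sphere. By
Lemma~\ref{lem:stack},
$$
H(r^2)\le(1+Cr)\,r^{-m}\bigl(H(r)+C\log^5(1/r)\bigr)\,.
$$
Since $H(r)\ge cr^{-2}$, we obtain $\theta(r^2)\le(1+Cr)\theta(r)$.
The product $\prod_k(1+Cr^{2^k})$ is at most $1+C'r$, and so
\begin{equation}\label{eq:theta}
\theta\bigl(r^{2^k}\bigr)\le(1+C'r)\,\theta(r)\qquad(k\ge0)\,.
\end{equation}

Given a small $\eps$, choose $t=r^{2^k}$ with $t^4<\eps\le t^2$. Now
let $(g,w)$ be a covering $t$-tower of height $H(t)$. As $\eps\to0$,
both $t$ and $\eps/t$ tend to zero. By Eq.~\eqref{eq:cube-net}, the
base contains an $(\eps-\eps^2)$-net $Z$ of itself with at most
$(\vartheta+o(1))(2t/\eps)^m$ points. For each $z\in Z$, take a word
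$a_z$ from Theorem~\ref{Thm:contract} that maps the sphere into
$B(z,\eps^2)$. Concatenate the words $a_zw$ for $z\in Z$, in any order.

Every point $y$ of the sphere equals $F_{w|j}y'$ for some $j$ and some
$y'$ in the base. Choose $z\in Z$ within $\eps-\eps^2$ of $y'$. After
the factor $a_z$, every trajectory is within $\eps$ of $y'$. After $j$
more steps it is within $\eps$ of $y$. Consequently,
$$
N_G(\eps)\le(\vartheta+o(1))(2t/\eps)^m
\bigl(H(t)+C\log^6(1/\eps)\bigr)\,.
$$
The logarithmic term is negligible, since
$H(t)\ge ct^{-2}\ge c\eps^{-1/2}$. Thus
$N_G(\eps)\le(\vartheta+o(1))\,\omega\,\eps^{-m}\theta(t)$, and the
claim follows from Eqs.~\eqref{eq:M} and~\eqref{eq:theta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:optimal}]
The bound $N_G(\eps)\le CM(\eps)$ follows from
Proposition~\ref{prop:tower} for one fixed $r$, together with the
monotonicity of $N_G$. To obtain the infinite sequence, concatenate
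optimal words for $\eps=2^{-j}$, $j\ge1$. Each of these words works for
all starting points, and the first $j$ of them have total length at
most $C2^{jm}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:sharp}{\rm (a)}]
By Proposition~\ref{prop:tower}, it suffices to show that
$\liminf_{r\to0}\theta(r)\le1$.

We first build towers on the unit circle in the plane spanned by $u$
and $v$, with its length normalized to one. There, $T=R_vR_u$ is a
rotation by an irrational number $\alpha$. Let $p/q$ be a reduced
fraction with $|\alpha-p/q|<q^{-2}$ and $q$ large, and let $I$ be a
closed arc of length $3/q$. Any $q$ consecutive points of a $T$-orbit
include a point of $I$. Apart from a countable set, the orbits of the
group generated by $R_u$ and $R_v$ are two-sided infinite paths, whose
edges are labeled alternately by $u$ and $v$. The points of $I$ cut
these paths into segments with at most $2q$ edges.

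Order $I$ linearly, and read each segment from its smaller endpoint.
Its label is one of the $4q$ alternating words $w$ with
$1\le|w|\le2q$. Let $A_w\subset I$ be the set of initial points of the
segments with label $w$. Whether $\xi\in A_w$ depends only on which of
the points $R_{w|j}\xi$ lie in $I$, and on the order of $\xi$ and
$R_w\xi$. Up to a countable set, $A_w$ is therefore a union of $O(q)$
closed arcs, and we replace it by this union. Almost every point of $I$
is an endpoint of two segments, and almost every other point is
interior to exactly one. Hence
\begin{equation}\label{eq:rokhlin}
\sum_w|A_w|\le\frac6q\,,\qquad\sum_w|w|\,|A_w|\le1+\frac6q\,.
\end{equation}
The finitely many closed sets $R_{w|j}A_w$ cover the circle. Let
$\tilde A_w$ be the set of points of the sphere that project into the
closed planar cone over $A_w$. It is a union of $O(q)$ lunes with
$\sigma(\tilde A_w)=|A_w|$, and the sets $R_{w|j}\tilde A_w$ cover the
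sphere.

We now pass to cubes. Fix a small $t$, and cut the sphere by finitely
many great spheres into cells, each contained in a $t$-cube. Let
$\Sigma$ be the union of these great spheres, of those bounding the
lunes, and of those given by the mirrors $R_{w|j}^{-1}(u^\perp)$ and
$R_{w|j}^{-1}(v^\perp)$. For fixed $t$, there are $O(q^2)$ great
spheres in $\Sigma$. Put $s=q^{-4}$. For each cell, cut its $t$-cube
into pieces by Lemma~\ref{lem:cut}. Retain the pieces that meet the
cell and whose centers have distance greater than $10ds$ from $\Sigma$.

The retained pieces do not meet $\Sigma$, so they have disjoint
interiors, and each is either contained in $\tilde A_w$ or disjoint
from it. At most $(1+Ct)\,\omega\,|A_w|\,(2s)^{-m}$ of them lie in
$\tilde A_w$. At the center of such a piece, $w$ is $3ds$-clear. Since
$\pm u,\pm v\in G$, we can change the signs of its letters to make it
$3ds$-admissible. This gives one $s$-tower for each piece in each
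$\tilde A_w$.

Every point at distance greater than $11ds$ from $\Sigma$ lies in a
retained piece. The points missed by our towers are thus within $11ds$
of the sets $R_{w|j}\Sigma$, which consist of $O(q^3)$ great spheres.
Cover these points by $O(q^3s^{1-m})$ further $s$-cubes, each with the
empty word. Lemma~\ref{lem:stack} and Eq.~\eqref{eq:rokhlin} give
$$
\frac{\theta(s+s^2)}{(1+s)^m}
\le(1+Ct)\Bigl(1+\frac{C\log^5q}{q}\Bigr)+C_t\,q^3s\log^5q\,.
$$
Let $q\to\infty$, and then $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:sharp}{\rm (b)}]
Let $u_1,u_2$ enclose an angle $\varphi\in(\pi/3,\pi/2)$ that is an
irrational multiple of $\pi$, and let $y$ be the unit vector in the
direction of $u_1+u_2$. Let $z_3,\dots,z_{d+1}$ be the vertices of a
regular simplex centered at the origin of $\{u_1,u_2\}^\perp$, and let
$u_k$ be the unit vector in the direction of $z_k-y$. The set
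$G=\{u_1,\dots,u_{d+1}\}$ spans $\RR^d$ and satisfies a linear relation
with positive coefficients, so (C1) holds. It does not split into
mutually orthogonal subsets, and it contains an irrational angle, so
(C2) holds by~\cite[Proposition~4.2]{BCD}. We have
$R_{u_1}y\cdot u_1<0$, while
$$
R_{u_1}y\cdot u_2=(1-2\cos\varphi)\cos\tfrac\varphi2>0\,,\qquad
R_{u_1}y\cdot(z_k-y)=\cos\varphi>0\,.
$$
Thus $F_{u_1}$ is the only fold that moves points near $R_{u_1}y$.
Likewise, $F_{u_2}$ is the only fold that moves points near $R_{u_2}y$.

Let $Q$ be an $r$-cube centered at $y$, with $r$ small and fixed, and
put $n_\eps=\vartheta(2r/\eps)^m$. Consider a trajectory of length
$N_G(\eps)$ that is an $\eps$-net, and delete the steps at which it
does not move. It comes within $\eps$ of each of the disjoint cubes
$R_{u_1}Q$ and $R_{u_2}Q$ at least $(1-o(1))n_\eps$ times. Unless the
trajectory ends, the next point is within $\eps$ of $Q$. So there are
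at least $(2-o(1))n_\eps$ visits to the $\eps$-neighborhood of $Q$.
Remove these points, and add an $\eps$-net of the
$2\eps$-neighborhood of $Q$. By Eq.~\eqref{eq:cube-net}, at most
$\frac32n_\eps$ new points are needed. The result is again an
$\eps$-net of the sphere. Hence
$N_G(\eps)\ge M(\eps)+(\frac12-o(1))n_\eps$, and $n_\eps\ge cM(\eps)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The circle and the invariant measure}
\label{sec:circle}

Let $d=2$ and $G=\{\pm u,\pm v\}$. As before, the circle has length
one, and $T=R_vR_u$ is the rotation by an irrational number $\alpha$.

\begin{proof}[Proof of Theorem~\ref{Thm:circle}{\rm (a)}]
Choose $N_q\ge q$ with $\psi(N_q)<1/(2q)$. By Baire's theorem, there is
an irrational $\alpha$ such that $|\alpha-p/q|<1/(16qN_q)$ for
infinitely many $q$ and suitable $p$. The first $N_q$ points of a
trajectory of $x$ are among the points $T^jx$ and $T^jR_ux$ with
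$|j|\le N_q$. For these $q$, they lie within arc length $1/(16q)$ of a
set of at most $2q$ points. They therefore miss an open arc of length
$3/(8q)$. Its midpoint has Euclidean distance at least
$3/(4q)>\psi(N_q)$ from all of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:circle}{\rm (b)}]
Set $a=\log(\mu(u)/\mu(-u))$ and $b=\log(\mu(v)/\mu(-v))$, and assume
that $(a,b)\ne(0,0)$. One step of the walk preserves absolute
continuity and total mass. Hence the absolutely continuous part of
$\rho$ is invariant. Suppose that its density $f$ is not zero. All
identities below hold almost everywhere.

The walk jumps from $x$ to $R_ux$ with probability $p_u(x)$, which
equals $\mu(u)$ if $x\cdot u<0$ and $\mu(-u)$ if $x\cdot u>0$. Define
the flux $J_u=fp_u-(fp_u)\circ R_u$, and similarly $J_v$. Invariance
says that $J_u+J_v=0$. Since $J_u\circ R_u=-J_u$ and
$J_v\circ R_v=-J_v$, the function $J_u$ is odd under both reflections.
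It is thus $T$-invariant, hence constant, hence zero. It follows that
$\{f>0\}$ is $T$-invariant and has full measure, and that $V=\log f$
satisfies
\begin{equation}\label{eq:cohom}
V(R_ux)-V(x)=-a\sgn(x\cdot u)\,,\qquad
V(R_vx)-V(x)=-b\sgn(x\cdot v)\,.
\end{equation}

Suppose first that $a=k\tau$ and $b=l\tau$, where $\tau\ne0$ and $k,l$
are coprime integers. The function $W=\exp(i\pi V/\tau)$ satisfies
$W\circ R_u=(-1)^kW$ and $W\circ R_v=(-1)^lW$. It is invariant under
the irrational rotation $T^2$, and so it is constant. Then $k$ and $l$
are both even, a contradiction.

Otherwise, $a$ and $b$ are linearly independent over $\mathbb Q$. By
Eq.~\eqref{eq:cohom},
$$
V\circ T^q-V=-aA_q-bB_q\,,
$$
where $A_q$ and $B_q$ are the sums of $\sgn(x\cdot u)$ and
$\sgn(R_ux\cdot v)$ over the first $q$ points of the $T$-orbit. Both
functions have mean zero and total variation $4$. If $q$ is the
denominator of a convergent of $\alpha$, the Denjoy--Koksma
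inequality~\cite[Chapter~VI, Theorem~3.1]{H} gives $|A_q|,|B_q|\le4$.
Consecutive denominators are coprime, so infinitely many are odd. For
these, $A_q,B_q\in\{\pm1,\pm3\}$, and $|V\circ T^q-V|$ is bounded
below by a positive constant independent of $q$. But $T^q$ tends to the
identity along the denominators, so $V\circ T^q\to V$ in measure. This
contradiction shows that $\rho$ is singular.
\end{proof}

Two problems remain open. The first concerns the constant in
Theorem~\ref{Thm:optimal}, which we have determined only under the
hypothesis of Theorem~\ref{Thm:sharp}(a).

\begin{qu}
Let $d\ge3$, and let $G$ satisfy {\rm (C1)} and {\rm (C2)}. Does
$N_G(\eps)/M(\eps)$ always converge as $\eps\to0$? Is the limit equal
to one whenever $G=-G$?
\end{qu}

The proof of Theorem~\ref{Thm:circle}(b) depends on the orbits being
paths, which forces the flux to vanish. It does not settle the question
of~\cite{BCD} in higher dimensions.

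\begin{qu}
Let $d\ge3$, and let the support of $\mu$ satisfy {\rm (C1)} and
{\rm (C2)}. Is $\rho$ equivalent to $\sigma$? Does $E\,D_n$ always
decay like a power of $n$?
\end{qu}

\end{document}
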